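\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rH}{{\rm H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BS}{\widehat\Sigma}
\newcommand{\blt}{\bullet}
\newcommand{\bs}{{\bf s}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title{The Exceptional Characteristics of Bott--Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the primes at which the decomposition theorem fails for some
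Bott--Samelson variety of dimension at most $r$ of a Kac--Moody group whose Cartan
matrix has entries $\geq -M$.
We show that the number of these primes and the least prime which is not among them
are both $(M+1)^{\Theta(r^2)}$.
In particular, every prime $p$ is exceptional for a simply laced Schubert variety of
dimension $O(\sqrt{\log p})$, and for almost all $p$ this order of magnitude is optimal.
\end{abstract}
\maketitle

\section*{Introduction}

Braden and MacPherson \cite{BM01} described the equivariant intersection cohomology of
Schubert varieties by indecomposable pure sheaves on the Bruhat graph.
H\"arterich \cite{Ha04} then used galleries and localization to show that the
equivariant cohomology of a Bott--Samelson variety $\pi\colon\BS\to G/B$ also comes from
a pure sheaf. His argument avoids the decomposition theorem, and so it leads to the
question how the summands depend on the field of coefficients.

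For any field $\K$ the direct image $\pi_*\K$ is a sum of shifted parity sheaves
\cite{JMW14}. Under the GKM condition these correspond to the sheaves of Braden and
MacPherson \cite{FW14}. In characteristic zero the multiplicities are given by the
Kazhdan--Lusztig basis. Call a prime $p$ {\em exceptional\/} for $\BS$ if the
multiplicities over $\F_p$ are different.

Each $\BS$ has finitely many exceptional primes. In the affine case Fiebig \cite{Fi12}
gave an explicit, very large bound for them.
In the other direction, after examples of Braden and Polo, Williamson \cite{Wi17a,Wi17b}
proved that they grow at least exponentially with the rank in type $A$.
Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV26} showed that every prime $p$ occurs
in type $A$ in rank $O(\log p)$. They also observed that almost all primes need rank at
least of order $\sqrt{\log p}$, and suggested that this square root might be attained.

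In this article we treat all Kac--Moody groups together and measure a Bott--Samelson
variety by its dimension, which also bounds the relevant rank. For this class we find
matching upper and lower bounds.
Let $\cP(r,M)$ be the set of primes which are exceptional in dimension at most $r$ for
some generalized Cartan matrix with entries $\geq-M$. We prove that for large $r$,
uniformly in $M\geq1$,
\[
  \bigl\{p \bigm| p\leq (M+1)^{r^2/30000}\bigr\}\subseteq\cP(r,M)
  \qquad\text{and}\qquad
  \#\cP(r,M)\leq (M+1)^{(1+o(1))r^2}\:.
\]
The case $M=1$ gives the square root law for simply laced groups.

The lower bounds just quoted are obtained by making a single intersection number
divisible by $p$. In our examples the intersection numbers of monomials have only
$O(r\log (rM))$ digits, which is too few. We use the determinant of an intersection form
instead. Up to known factors it is a sum of partial fractions, and a number of order $r$
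of these fractions is made to store a number of order $r^2$ of digits.

Two limitations should be stated. Our examples live in groups of indefinite type, so they
give no new bound for finite Weyl groups or for Lusztig's conjecture, and they do not
answer the question of \cite{GLTV26} in type $A$. Also, we determine the order of growth
of the logarithm of $\#\cP(r,M)$, but not that of its largest element.

The article is organized as follows.

Section~\ref{Sec:Galleries} fixes the notation for galleries and equivariant cohomology.
In Section~\ref{Sec:Fibre} we identify the exceptional primes with the torsion primes of
certain quotients of the cohomology of the fibres.
In Section~\ref{Sec:Localization} we express these quotients by functions on galleries,
as in \cite{Ha04}, and deduce the upper bound (Theorem~\ref{Thm:Upper}).

Section~\ref{Sec:Lines} describes fibres which are products of projective lines.
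It reduces the lower bound to a problem on products of linear forms.
Section~\ref{Sec:Systems} develops some rules for calculating with such products.
As a first application, Theorem~\ref{Thm:Single} gives a single variety with exponentially
many exceptional primes.

The main construction is in Section~\ref{Sec:Fractions} (Theorem~\ref{Thm:Lower}).
In Section~\ref{Sec:Growth} we combine the two bounds
(Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Root}).

\section{Galleries and Equivariant Cohomology}
\label{Sec:Galleries}

Let $M\geq1$ be an integer. Let $G$ be the complex Kac--Moody group of a generalized
Cartan matrix with entries $\geq-M$, as in \cite{Ku02}, with Borel subgroup $B$ and Weyl
group $W$. The torus $T$ whose character group is the root lattice acts on $G/B$.
Cohomology has integral coefficients unless a field is specified. Thus
$A=\rH_T^\blt(pt)$ is the polynomial ring over $\Z$ in the simple roots.
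Let $A^+$ be the ideal which they generate.

For a word $\bs=(s_1,\ldots,s_r)$ in the simple reflections, with simple roots $\alpha_i$
and minimal parabolic subgroups $P_i$, set
\[
   \BS=P_1\times_B\cdots\times_B P_r/B\:,\qquad
   \pi\colon[p_1,\ldots,p_r]\mapsto p_1\cdots p_rB/B\:.
\]
This is a smooth projective variety of dimension $r$. Only the simple roots occurring in
$\bs$ matter, so we may assume that there are at most $r$ simple roots.

The $T$--fixed points of $\BS$ are the {\em galleries\/}
$\gamma=[\gamma_1,\ldots,\gamma_r]$ with $\gamma_i\in\{1,s_i\}$.
For $x\in W$ let $\BS_x=\pi^{-1}(xB/B)$.
Let $\Gamma_x$, $\Gamma_{\geq x}$ and $\Gamma_{>x}$ be the sets of galleries whose product
is equal to $x$, at least $x$ and greater than $x$ in the Bruhat order.
Let $U_{\geq x}$ and $U_{>x}$ be the preimages in $\BS$ of the corresponding open unions
of Schubert cells.

Let $\xi_i\in\rH^2_T(\BS)$ be the class of the divisor $\{p_i\in B\}$.
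Since $\BS$ is an iterated $\PP^1$--bundle, the products $\xi_J=\prod_{i\in J}\xi_i$ for
$J\subseteq\{1,\ldots,r\}$ form an $A$--basis of $\rH_T^\blt(\BS)$. We have
\begin{equation}\label{Eq:xi}
   \xi_i(\gamma)=
   \begin{cases}
      \pm\gamma_1\cdots\gamma_{i-1}(\alpha_i), &\text{if }\gamma_i=1,\\
      0, &\text{if }\gamma_i=s_i.
   \end{cases}
\end{equation}

\begin{lemma}\label{L:Open}
Let $U\subseteq\BS$ be the preimage of an open union of Schubert cells.
Then $\rH^\blt(U)$ is free over $\Z$ and vanishes in odd degrees. The restriction
$\rH_T^\blt(\BS)\to\rH_T^\blt(U)$ is surjective and the restriction
$\rH_T^\blt(U)\to\rH_T^\blt(U^T)$ is injective.
\end{lemma}
\begin{proof}
Take the Bia{\l}ynicki--Birula decomposition of $\BS$ for a regular dominant cocharacter.
It is filtrable, and each of its cells maps into a single Schubert cell. Order the cells
first by these Schubert cells and then by the filtration. We obtain a chain of open
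subsets from $\emptyset$ to $\BS$ which passes through $U$, and in which each term arises
from the previous one by adding a relatively closed smooth cell. By parity all the Gysin
sequences split into short exact sequences. This gives the first two claims. The last one
follows because the normal bundle of each cell has non--zero equivariant Euler class.
\end{proof}

\section{The fibres and the exceptional primes}
\label{Sec:Fibre}

For $G$ of finite type the next lemma is essentially contained in
\cite[Sections 2 and 6]{Ha04}.

\begin{lemma}\label{L:Fibre}
The group $\rH^\blt(\BS_x)$ is free and vanishes in odd degrees, and the restriction
$\rH^\blt(\BS)\to\rH^\blt(\BS_x)$ is surjective.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $\pi'\colon\BS'\to G/B$ belong to
$(s_1,\ldots,s_{r-1})$ and write $\{x,xs_r\}=\{y,z\}$ with $y<z$.
The projection $\BS\to\BS'$ identifies $\BS_x$ with the preimage under $\pi'$ of the line
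$P=xP_r/B$. The root subgroup of $y(\alpha_r)$ acts simply transitively on
$P\setminus\{yB\}$. Hence $\BS_x\setminus\BS'_y\cong\C\times\BS'_z$, and by induction there
is an exact sequence
\[
   0\to\rH_c^\blt(\C\times\BS'_z)\to\rH^\blt(\BS_x)\to\rH^\blt(\BS'_y)\to0
\]
of free groups in even degrees. Again by induction, the right term is generated as a
module over $\rH^\blt(\BS')$ by $1$, and the left term by the pull--back of the class of a
point of $P$. That class is the restriction of the first Chern class of a fundamental line
bundle on $G/B$. So $\rH^\blt(\BS')$ surjects onto $\rH^\blt(\BS_x)$, and therefore
$\rH^\blt(\BS)$ does.
\end{proof}

The complement of $U_{>x}$ in $U_{\geq x}$ is $\pi^{-1}(BxB/B)\cong BxB/B\times\BS_x$.
Consider the restriction map and its cokernel,
\[
   \iota_x\colon\rH^\blt(U_{\geq x},U_{>x})\longrightarrow\rH^\blt(\BS_x)\:,
   \qquad K_x=\operatorname{coker}\iota_x\:.
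\]
By Lemmas~\ref{L:Open} and~\ref{L:Fibre} the source and the target of $\iota_x$ are free,
and $\iota_x\otimes\K$ is the corresponding map with coefficients in a field $\K$.

Let $\cE(x,\K)$ be the indecomposable parity sheaf on $\overline{BxB/B}$, shifted so that
its restriction to $BxB/B$ is the constant sheaf in degree $0$. For $\K=\Q$ it is the
intersection cohomology complex, up to shift. We use the following result of
\cite[Sections 3 and 4.1]{JMW14}, where $\iota_x$ appears as the intersection form of the
fibre.

\begin{thm}[Juteau, Mautner, Williamson]\label{Thm:JMW}
The complex $\pi_*\K$ is a direct sum of shifts of the sheaves $\cE(x,\K)$.
The multiplicity of $\cE(x,\K)[-j]$ is the rank of $\iota_x\otimes\K$ in degree $j$.
\end{thm}

Thus $p$ is exceptional for $\bs$ if and only if some $K_x$ has $p$--torsion.

\begin{lemma}\label{L:Stalks}
For a given group $G$, a prime $p$ is exceptional for some word of length at most $r$
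if and only if there is a $w\in W$ of length at most $r$ such that the stalks of
$\cE(w,\F_p)$ and of $\cE(w,\Q)$ do not all have the same graded dimensions.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:Fibre} the graded dimensions of the stalks of $\pi_*\K$ do not depend on
$\K$. If there is no such $w$, the multiplicities agree by triangularity.
Conversely, suppose that they agree. For a reduced word of $w$ the sheaf $\cE(w,\K)$
occurs once, and all other summands belong to shorter elements. So the stalks agree by
induction on the length.
\end{proof}

In other words, $\cP(r,M)$ consists of the primes $p$ for which a $p$--canonical basis
differs from the Kazhdan--Lusztig basis in length at most $r$.

\section{Localization and an upper bound}
\label{Sec:Localization}

Let $F_x$ be the module of functions $\Gamma_x\to A$ obtained by restricting classes in
$\rH_T^\blt(\BS)$. Let $F_x^*\subseteq F_x$ be the submodule obtained from the classes
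which vanish on $\Gamma_{>x}$ (cf.\ \cite[Section 6]{Ha04}).

\begin{prop}\label{Prop:Coker}
We have $K_x\cong F_x/(F_x^*+A^+F_x)$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:Fibre} the $A$--module $\rH_T^\blt(\BS_x)$ is free, reduces to
$\rH^\blt(\BS_x)$ modulo $A^+$, and is a quotient of $\rH_T^\blt(\BS)$.
Being free, it embeds in $\rH_T^\blt(\Gamma_x)$ by the localization theorem.
Hence it equals $F_x$.

By Lemma~\ref{L:Open} the module $\rH_T^\blt(U_{\geq x},U_{>x})$ is the kernel of the
surjection of free modules $\rH_T^\blt(U_{\geq x})\to\rH_T^\blt(U_{>x})$. So it reduces to
the source of $\iota_x$ modulo $A^+$. By the same lemma it consists of the restrictions to
$U_{\geq x}$ of the classes on $\BS$ which vanish on $\Gamma_{>x}$. Its image in $F_x$ is
therefore $F_x^*$.
\end{proof}

Bounding exceptional primes by the size of a determinant is the method of \cite{Fi12}.
The count in part (b) below follows \cite[Lemma 4I.1]{GLTV26}, which treats type $A$.

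\begin{thm}\label{Thm:Upper}
(a) The product of the exceptional primes of a word of length at most $r$ is at most
$(M+1)^{2r^2(r+1)16^r}$.
\\
(b) We have $\#\cP(r,M)\leq(M+1)^{(1+o(1))r^2}$ as $r\to\infty$, uniformly in $M$.
For symmetric Cartan matrices the exponent can be replaced by $(\frac12+o(1))r^2$.
\end{thm}
\begin{proof}
(a) Let $\Omega$ be the group of all functions $\Gamma_{\geq x}\to A$, and embed $F_x$ in
it by extending functions by zero. Let $\Lambda\subseteq\Omega$ be the sum of $A^+F_x$ and
of the image of $\rH_T^\blt(\BS)$. Then $F_x\cap\Lambda=F_x^*+A^+F_x$, so $K_x$ embeds in
$\Omega/\Lambda$. Only the polynomial degrees $j=0,\ldots,r$ occur in $K_x$.

In such a degree $\Omega_j$ has a basis indexed by pairs of a gallery and a monomial, and
its rank is at most $2^r\binom{j+r-1}{j}\leq8^r$.
Write $\|\cdot\|$ for the sum of the absolute values of the coordinates.
A simple reflection multiplies the norm of an element of the root lattice by at most
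$M+1$. By \eqref{Eq:xi} we get $\|\xi_J(\gamma)\|\leq(M+1)^{r^2}$.
The group $\Lambda_j$ is generated by functions of the form (monomial)$\,\cdot\,\xi_J$,
restricted to $\Gamma_{\geq x}$ or to $\Gamma_x$. Their norms are at most
$2^r(M+1)^{r^2}\leq(M+1)^{2r^2}$.

The order of the torsion subgroup of $\Omega_j/\Lambda_j$ divides every non--zero minor of
maximal size of the matrix of these generators. By Hadamard's inequality it is at most
$(M+1)^{2r^28^r}$. Now multiply over the $r+1$ degrees and the at most $2^r$ elements $x$.

(b) We may take the simple roots to be indexed by $\{1,\ldots,r\}$. There are at most
$r^{r+1}$ non--empty words and at most $(M+1)^{r(r-1)}$ Cartan matrices, of which at most
$(M+1)^{r(r-1)/2}$ are symmetric. By (a) each choice contributes at most
$2r^2(r+1)16^r\log_2(M+1)$ primes.
\end{proof}

\section{Products of Projective Lines}
\label{Sec:Lines}

Let $R=\Z[x_1,\ldots,x_m]/(x_1^2,\ldots,x_m^2)$, graded by $\deg x_i=1$.
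Call a linear form {\em positive\/} if its coefficients are non--negative integers.
A {\em system\/} consists of the variables $x_i$ and of positive linear forms
$\ell_1,\ldots,\ell_n$. Its {\em dimension\/} is $m-n$. For $f\in R$ set
\[
   \int f=\text{the coefficient of }x_1\cdots x_m\text{ in }f\ell_1\cdots\ell_n\:.
\]
We say that the system {\em degenerates at $p$\/} if one of the pairings
$R_i\times R_{m-n-i}\to\Z$, $(f,g)\mapsto\int fg$, has smaller rank over $\F_p$ than
over $\Q$.

When a fibre is smooth, its intersection form can be computed from an Euler class.
This is the method of \cite{Wi17b}. In a Kac--Moody group the Euler class can be
prescribed freely.

\begin{prop}\label{Prop:Word}
Consider a system with $m$ variables and $n$ forms, all of whose coefficients are at most
$M$. There are a symmetric Cartan matrix with entries $\geq-M$ and a word $\bs$ of length
$2m+n$ such that every prime at which the system degenerates is exceptional for $\bs$.
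If every variable occurs in one of the forms, then $\bs$ is reduced.
\end{prop}
\begin{proof}
Write $\ell_j=\sum_ib_{ji}x_i$. Take simple roots $\alpha_1,\ldots,\alpha_m$ and
$\beta_1,\ldots,\beta_n$, with reflections $s_i$ and $t_j$, such that
$\langle\beta_j,\alpha_i^\vee\rangle=\langle\alpha_i,\beta_j^\vee\rangle=-b_{ji}$
and all other off--diagonal entries are zero. Let
\[
   \bs=(s_1,\ldots,s_m,\;t_1,\ldots,t_n,\;s_1,\ldots,s_m)\:,\qquad x=s_1\cdots s_m\:.
\]
Let $P$ be the parabolic subgroup of the $s_i$. Then $L=P/B$ is $(\PP^1)^m$, we have
$\rH^\blt(L)=R$, and $BxB/B$ is open in $L$.

Since the $t_j$ are distinct, the product $p_{m+1}\cdots p_{m+n}$ lies in the double coset
of the product of those $t_j$ for which $p_{m+j}\notin B$. Hence $\pi^{-1}(L)$ is the
transversal intersection of the $n$ divisors $\{p_{m+j}\in B\}$. It is isomorphic to
$L\times L$, with $\pi$ the second projection. In particular $\BS_x\cong L$.

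On $L\times L$ the normal bundle of the $j$--th divisor is the pull--back from the first
factor of the homogeneous line bundle with weight $-\beta_j$ at the base point. Its degree
on the $i$--th projective line is $\langle\beta_j,\alpha_i^\vee\rangle=-b_{ji}$, so its
first Chern class is $-\ell_j$. The Thom isomorphism for the closed submanifold
$L\times BxB/B$ of $U_{\geq x}$ now identifies $\iota_x$ with multiplication by
$\pm\ell_1\cdots\ell_n$ on $R$. By Poincar\'e duality on $L$, its ranks over any field are
those of the pairings of the system. Apply Theorem~\ref{Thm:JMW}.

Finally, if $x_i$ occurs in $\ell_j$, then $\beta_j$ has a positive coefficient in the root
$xt_1\cdots t_n(\alpha_i)$. If this happens for every $i$, each letter of $\bs$ increases
the length.
\end{proof}

\section{Systems of Linear Forms}
\label{Sec:Systems}

Let $D\in R$ be a positive linear form. To {\em extend a system by $D$\/} means to adjoin
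a new variable $u$ and the new form $u+D$. This does not change the dimension.
Geometrically one passes to the graph of a pencil of divisors of class $D$.
We call $E=D-u$ the {\em exceptional class\/} of the extension.
If $\int'$ denotes the integral of the extended system, then by definition
\begin{equation}\label{Eq:Ext}
   \int'f=\int f\:,\qquad \int'uf=\int Df\qquad(f\in R)\:.
\end{equation}

\begin{lemma}\label{L:Ext}
Let a system with ring $R'$ and integral $\int'$ arise from a given one by successive
extensions by $D_1,\ldots,D_t$, with new variables $u_i$ and exceptional classes $E_i$.
\\
(a) If all $D_i$ lie in $R$, then for $f\in R$ and $k_i\geq0$
\[
   \int' fE_1^{k_1}\cdots E_t^{k_t}=(1-k_1)\cdots(1-k_t)\int fD_1^{k_1}\cdots D_t^{k_t}\:.
\]
(b) Let $D_i$ be allowed to involve $u_1,\ldots,u_{i-1}$. Suppose that
$\varphi\colon R'\to R$ is a ring homomorphism which is the identity on $R$ and satisfies
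$\varphi(u_i)=\varphi(D_i)$ for all $i$. Then $\int'f=\int\varphi(f)$ for all $f\in R'$.
\end{lemma}
\begin{proof}
(a) We have $E^k=D^k-kD^{k-1}u$ for $k\geq1$. Apply \eqref{Eq:Ext} for each $i$.
\\
(b) Write $f=f_0+u_tf_1$ with $f_0,f_1$ free of $u_t$. By \eqref{Eq:Ext} its integral is
the integral of $f_0+D_tf_1$ in the preceding system, and both elements have the same
image under $\varphi$. Use induction on $t$.
\end{proof}

The next lemma removes large coefficients by writing them in base $M+1$, much as one does
for permanents \cite{Va79}. What matters here is that the cost is paid once for each
variable, however many large coefficients that variable has.

\begin{lemma}\label{L:Digits}
Consider a system with $m$ variables. Suppose that $h$ of the variables have all their
coefficients smaller than $(M+1)^k$, and that the others have all their coefficients at
most $M$. Then there is a system of the same dimension, with $m+2hk$ variables and all
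coefficients at most $M$, which degenerates at the same primes.
\end{lemma}
\begin{proof}
Start from the $m$ variables without any forms. For each of the $h$ variables $x$ put
$y_0=x$, and for $j=0,\ldots,k-1$ adjoin variables $y_j'$, $y_{j+1}$ and the forms
\[
   y_j'+y_j\:,\qquad y_{j+1}+My_j+y_j'\:.
\]
These are extensions. Since $x^2=0$, the rule $y_j,y_j'\mapsto(M+1)^jx$ defines a
homomorphism $\varphi$ as in Lemma~\ref{L:Ext}(b). Each original form $\ell$ equals
$\varphi(\ell')$ for a positive form $\ell'$ with coefficients at most $M$. Adjoin these
forms $\ell'$. By Lemma~\ref{L:Ext}(b) the pairings of the resulting system are the
pull--backs of the original ones under the surjection $\varphi$. So they have the same
ranks over every field.
\end{proof}

We will detect degeneration by symmetry. Let a group $(\Z/2)^t$ permute the variables and
preserve the product of the forms. Over $\Z[\frac12]$ the pairings are orthogonal sums of
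their restrictions to the isotypic components. No rank goes up on reduction modulo $p$.
Hence {\em the system degenerates at an odd prime as soon as the rank drops on one
isotypic component.}

\begin{thm}\label{Thm:Single}
For every $k\geq1$ there is a reduced word of length $16k+6$ for a simply laced
Kac--Moody group for which all odd primes $p\leq2^k$ are exceptional.
\end{thm}
\begin{proof}
Take variables $x$, $y_0,\ldots,y_k$, $y'_0,\ldots,y'_{k-1}$ and put
$\lambda_j=y_{j+1}+y_j+y_j'$. For $\varepsilon\in\{0,1\}^k$ consider the system of
dimension $0$ with the forms
\[
   y_0+x\:,\qquad y_j'+y_j\:,\quad\lambda_j+\varepsilon_jx\quad(0\leq j<k)\:,\qquad y_k\:.
\]
By Lemma~\ref{L:Ext}(b) it has $\int1=N_\varepsilon$, where $N_\varepsilon$ is the integer
with binary digits $1\varepsilon_0\cdots\varepsilon_{k-1}$.

We now merge these $2^k$ systems. For each $j$ take four new variables
$a_j,b_j,a_j',b_j'$, put $g_j=a_j+b_j$ and $g_j'=a_j'+b_j'$, and replace the form
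$\lambda_j+\varepsilon_jx$ by the three forms
\[
   g_j+g_j'\:,\qquad g_j+\lambda_j\:,\qquad g_j'+\lambda_j+x\:.
\]
The new system has $6k+2$ variables, $4k+2$ forms and coefficients $0$ or $1$.
The group $(\Z/2)^{2k}$ acts by the exchanges $a_j\leftrightarrow b_j$ and
$a_j'\leftrightarrow b_j'$.

Let $f_\varepsilon$ be the product over $j$ of $a_j-b_j$ if $\varepsilon_j=0$ and of
$a_j'-b_j'$ if $\varepsilon_j=1$. It spans an isotypic component of $R_k$.
Multiply the product of the three forms above by $(a_j-b_j)^2=-2a_jb_j$. The coefficient of
$a_jb_ja_j'b_j'$ in the result is $-4\lambda_j$. With $(a_j'-b_j')^2$ instead it is
$-4(\lambda_j+x)$. Hence $\int f_\varepsilon^2=(-4)^kN_\varepsilon$.
Every $p\leq2^k$ divides one of the $2^k$ consecutive integers $N_\varepsilon$.
Now use Proposition~\ref{Prop:Word}.
\end{proof}

\begin{rem}
By Chebyshev's estimate, the doubly exponential shape of the bound in
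Theorem~\ref{Thm:Upper}(a) therefore cannot be improved.
\end{rem}

\section{Partial Fractions}
\label{Sec:Fractions}

Call a pair of integers $a\geq0$, $q\geq1$ {\em admissible of size $\tau$\/} if $\tau$ is a
positive integer and there are positive integers $n_1,\ldots,n_5$ with
\begin{equation}\label{Eq:Adm}
   q=\tau^2-a^2-\sum_{j=1}^5n_j^2-31
   \qquad\text{and}\qquad
   \tau>a+\sum_{j=1}^5n_j\:.
\end{equation}
The $n_j$ allow us to vary $a$ while $q$ stays fixed.

\begin{lemma}\label{L:Adm}
Let $k\geq40$, $q>2^k$, $a\geq0$ and $a^2\leq(k+1)q$.
Then $(a,q)$ is admissible of size at most $2\sqrt{(k+3)q}$.
\end{lemma}
\begin{proof}
It is classical that every integer $\rho\geq170$ is a sum of five positive squares. Indeed,
by Lagrange's theorem $\rho-169$ is a sum of between one and four positive squares, and
\[
   169=13^2=12^2+5^2=12^2+4^2+3^2=10^2+8^2+2^2+1^2\:.
\]
Let $\tau$ be the least positive integer with $\tau^2\geq q+a^2+201$.
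Then $\tau>170$ and $\tau^2\leq4(k+3)q$. The integer $\rho=\tau^2-a^2-q-31$ satisfies
$170\leq\rho\leq170+2\tau\leq3\tau$. Write $\rho=\sum n_j^2$ with five positive $n_j$. Then
\[
   \sum n_j\leq\sqrt{5\rho}<4\sqrt\tau
   \qquad\text{and}\qquad
   \tau-a=\frac{\tau^2-a^2}{\tau+a}>\frac{q}{2\tau}\:.
\]
So it suffices to have $q\geq8\tau^{3/2}$. This follows from $q\geq2^{18}(k+3)^3$, which
holds because $q>2^k$ and $k\geq40$.
\end{proof}

\begin{prop}\label{Prop:Det}
Let $(a_1,q_1),\ldots,(a_N,q_N)$ be admissible pairs of sizes at most $\tau$, and let
$\mu\geq4N\tau$ be an integer. There is a system of dimension $2$ with $2N+8$ variables
which has the following properties.
\\
(a) Eight of the variables have coefficients at most $\mu+6$, and the others have
coefficients at most $1$.
\\
(b) An involution of the variables permutes the forms. On the lattice of anti--invariant
linear forms the pairing $\int fg$ has determinant
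\begin{equation}\label{Eq:Det}
   -\frac{2}{\mu}\,\prod_{i=1}^N(-4\mu q_i)\cdot
   \Bigl(\mu(\mu+6)-8\sum_{i=1}^N\frac{a_i^2}{q_i}\Bigr)\:.
\end{equation}
\end{prop}
\begin{proof}
{\em A surface.}
Start with two variables $x,y$ and no forms. Extend five times by $g=x+y$, with new
variables $v_1,\ldots,v_5$ and exceptional classes $e_j=g-v_j$. Put $e_0=x-y$, and write
$C\cdot C'$ for the pairing of linear forms in this system. By Lemma~\ref{L:Ext}(a) the
classes $g,e_0,\ldots,e_5$ are orthogonal, with $g\cdot g=2$ and $e_j\cdot e_j=-2$. The form
\[
   K=x+y+v_1+\cdots+v_5=6g-e_1-\cdots-e_5
\]
has $K\cdot K=62$. For a pair $(a,q)$ with $\tau$ and $n_j$ as in \eqref{Eq:Adm} define
\begin{align*}
   C^\pm&=\tau g\mp ae_0-\sum n_je_j-K\\
        &=\Bigl(\tau-1-\sum n_j\Bigr)(x+y)\mp a(x-y)+\sum(n_j-1)v_j\:.
\end{align*}
By the second expression $C^\pm$ is positive, with coefficients smaller than $2\tau$.
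The first expression gives
\begin{equation}\label{Eq:C}
   C^\pm\cdot C^\pm+2\,C^\pm\cdot K=(C^\pm+K)\cdot(C^\pm+K)-62=2q\:,
   \qquad C^\pm\cdot e_0=\pm2a\:.
\end{equation}
Let $C_i^\pm$ be the forms attached in this way to $(a_i,q_i)$.

{\em A threefold.}
Adjoin a variable $z$ but no form, and call the integral $\int_X$. For linear forms on the
surface we have $\int_XCC'z=C\cdot C'$ and $\int_XCC'C''=0$. Put
\[
   D_i^\pm=C_i^\pm+z\:,\qquad H=\mu K+(\mu+6)z\:.
\]
Omitting the indices, we obtain
\begin{equation}\label{Eq:D}
\begin{gathered}
   \int_XD^3=3\,C\cdot C\:,\qquad \int_XD^2e_0=2\,C\cdot e_0\:,\\
   \int_XD^2H=(\mu+6)\,C\cdot C+2\mu\,C\cdot K\:.
\end{gathered}
\end{equation}

{\em The system.}
Extend by the $2N$ forms $D_i^\pm$, with new variables $u_i^\pm$ and exceptional classes
$E_i^\pm$. Finally adjoin the form
\[
   \ell=H-\sum_{i,\pm}E_i^\pm=\Bigl(H-\sum_{i,\pm}D_i^\pm\Bigr)+\sum_{i,\pm}u_i^\pm\:.
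\]
It is positive because $\mu\geq4N\tau$. We now have a system of dimension $2$ with $2N+8$
variables, and (a) holds for the eight variables $x,y,z,v_1,\ldots,v_5$.

Let $Q(f,g)=\int fg$ be its pairing on linear forms. By Lemma~\ref{L:Ext}(a), a product in
which some $E_i^\pm$ occurs exactly once contributes nothing. Hence the $E_i^\pm$ are
pairwise orthogonal for $Q$. Together with \eqref{Eq:C} and \eqref{Eq:D}, the same lemma
gives
\begin{align*}
   Q(e_0,e_0)&=\int_XHe_0^2=-2(\mu+6)\:,\\
   Q(e_0,E_i^\pm)&=\int_X(D_i^\pm)^2e_0=\pm4a_i\:,\\
   Q(E_i^\pm,E_i^\pm)&=-\int_X(D_i^\pm)^2H+2\int_X(D_i^\pm)^3=-2\mu q_i\:.
\end{align*}
The involution $x\leftrightarrow y$, $u_i^+\leftrightarrow u_i^-$ permutes the forms.
The anti--invariant linear forms have the basis consisting of $e_0$ and the
\[
   f_i=E_i^+-E_i^-=-2a_ie_0-(u_i^+-u_i^-)\:.
\]
The $f_i$ are pairwise orthogonal, with $Q(f_i,f_i)=-4\mu q_i$ and $Q(e_0,f_i)=8a_i$.
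So the determinant is
\[
   \prod_{i=1}^N(-4\mu q_i)\cdot
   \Bigl(-2(\mu+6)+\sum_{i=1}^N\frac{(8a_i)^2}{4\mu q_i}\Bigr)\:,
\]
which is \eqref{Eq:Det}.
\end{proof}

\begin{thm}\label{Thm:Lower}
Let $M\geq1$ and $k\geq40$. Every prime $p\leq(M+1)^{k^2}$ is exceptional for a reduced
word of length at most $168k+22$ in the Weyl group of a symmetric Cartan matrix with
entries $\geq-M$.
\end{thm}
\begin{proof}
For $p=2$ apply Proposition~\ref{Prop:Word} to two variables $x,y$ and the form $x+y$ taken
twice. So let $p$ be odd.

Put $b=(M+1)^k$ and $\mu=b^2$. By Bertrand's postulate there are primes
\[
   b<p_1<\cdots<p_k\leq2^kb\leq b^2\:.
\]
Their product $\Pi$ exceeds $b^k\geq p$. Choose an integer $\nu$ with $0\leq\nu<p$ such
that $p$ divides
\[
   \Delta=\Pi\cdot\bigl(\mu(\mu+6)-8k\bigr)-8\nu\:.
\]
Note that $\Delta>0$.

By the Chinese remainder theorem there are integers $0\leq c_j<p_j$ for which
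$t=\sum c_j/p_j-\nu/\Pi$ is an integer. We have $0\leq t<k$.
After adding $(k-t)p_1$ to $c_1$ we get
\[
   \sum_{j=1}^k\frac{c_j}{p_j}=k+\frac{\nu}{\Pi}\:,\qquad 0\leq c_j\leq(k+1)p_j\:.
\]
Write each $c_j$ as a sum of four squares $a^2$ with $a\geq0$, and take the resulting
$N=4k$ pairs $(a,p_j)$. By Lemma~\ref{L:Adm} they are admissible of sizes at most
$\tau=2b\sqrt{k+3}$. Since $b\geq2^k\geq32k\sqrt{k+3}$, we have $\mu\geq4N\tau$.

Thus Proposition~\ref{Prop:Det} applies. The last factor in \eqref{Eq:Det} is
$\Delta/\Pi$, and the remaining factors multiply to a non--zero integer divisible by $\Pi$.
So the determinant is non--zero and divisible by $p$. As $p$ is odd, the system degenerates
at $p$.

Since $\mu+6<(M+1)^{3k}$, Lemma~\ref{L:Digits} turns it into a system of dimension $2$ with
coefficients at most $M$ and with
\[
   m=(8k+8)+2\cdot8\cdot3k=56k+8
\]
variables, each of which occurs in some form. Proposition~\ref{Prop:Word} gives a reduced
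word of length $2m+(m-2)=168k+22$.
\end{proof}

\section{The Order of Growth}
\label{Sec:Growth}

\begin{thm}\label{Thm:Main}
For every $\varepsilon>0$ there is an $r_0$ such that the following holds for all
$r\geq r_0$ and all $M\geq1$.
\\
(a) The set $\cP(r,M)$ contains every prime $p\leq(M+1)^{r^2/30000}$.
\\
(b) It has at most $(M+1)^{(1+\varepsilon)r^2}$ elements.
\\
Consequently, the cardinality of $\cP(r,M)$ and the least prime outside $\cP(r,M)$ are
both $(M+1)^{\Theta(r^2)}$, with absolute implied constants. The same is true if only
symmetric Cartan matrices and reduced words are allowed.
\end{thm}
\begin{proof}
For (a) use Theorem~\ref{Thm:Lower} with $k=\lfloor(r-22)/168\rfloor$ and note that
$168^2<30000$. Part (b) is Theorem~\ref{Thm:Upper}(b). The consequences follow from
Chebyshev's estimates.
\end{proof}

For a prime $p$ let $d(p)$ be the least dimension of a Schubert variety
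$\overline{BwB/B}$, in any simply laced Kac--Moody group, for which the stalks of
$\cE(w,\F_p)$ are not given by the Kazhdan--Lusztig polynomials.

\begin{cor}\label{Cor:Root}
We have $d(p)\leq(168+o(1))\sqrt{\log_2p}$ as $p\to\infty$.
For every $\varepsilon>0$ we have $d(p)\geq(\sqrt2-\varepsilon)\sqrt{\log_2p}$ for all $p$
outside a set of density zero in the primes.
\end{cor}
\begin{proof}
By Lemma~\ref{L:Stalks}, $d(p)$ is the least length of a word for a simply laced group for
which $p$ is exceptional. The first claim is Theorem~\ref{Thm:Lower} for $M=1$.
For the second let $0<\varepsilon<\sqrt2$. By Theorem~\ref{Thm:Upper}(b) the number of
primes with $d(p)\leq(\sqrt2-\varepsilon)\sqrt{\log_2X}$ is at most
$X^{(\sqrt2-\varepsilon)^2/2+o(1)}$, which is $o(X/\log X)$.
\end{proof}

\begin{rem}
The large exceptional primes are not caused by a degeneration of the Bruhat graph.
Below an element of length $r$ the edge labels have norm at most $(M+1)^r$.
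So the labels at each vertex remain pairwise independent modulo every prime
$p>(M+1)^{2r}$. This is the GKM condition, and for large $r$ it holds for all but a
vanishing proportion of the primes in Theorem~\ref{Thm:Main}(a).
\end{rem}

\end{document}
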